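\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Miss}{Miss}

\title{How many T-tessellations on $k$ lines?\\ Worst case, typical case and mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest number of T-tessellations of a convex domain supported by $k$ lines is shown to be $(k/\ln k)^{k-k/\ln k}e^{\Theta(k/\ln k)}$. On $k$ random lines the number is $(k^2/\ln k)^{k/3}e^{O(k)}$ with high probability, and not about $k^{k/2}$ as Kahn had predicted. The $k$-th root of its mean is found with the exact constant. It follows that the number of segments of the completely random T-tessellation is exponential in the diameter of the domain.
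\end{abstract}

\section{Introduction}

In a pattern of fields or of cracks, a border usually stops where it meets another one. T-tessellations are the mathematical version of such patterns: a convex domain is divided by segments that never cross, and that end on one another or on the boundary. This article counts the T-tessellations whose segments lie on $k$ given lines, for the most favourable lines and for random lines.

\bigskip

The classical random T-tessellations, such as those of \citet{ACS} and of \citet{NW}, have explicit constructions and raise no counting problem. See \citet{RJ} for a survey. The \emph{completely random T-tessellation} (CRTT) of \citet{KK} is different. It gives the same weight to all the T-tessellations on a set of Poisson lines, so that its normalising constant is the mean number of those tessellations.

\citet{Kahn} proved that this constant is finite, by bounding the largest number $\N(k)$ of T-tessellations on $k$ lines. For every $\epsilon>0$, he obtained
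\begin{equation}\label{kahn}
\left(\frac{k}{\ln k}\right)^{k-k/\ln k}\le \N(k)\le C_\epsilon^k\left(\frac{k}{(\ln k)^{1-\epsilon}}\right)^{k-k/\ln k}.
\end{equation}
To our knowledge these are still the best bounds. A more careful optimisation at the end of his proof would remove $\epsilon$, but an exponential factor is built into his encoding. He also predicted, on heuristic grounds, that most sets of $k$ lines support about $\sqrt{k}^{\,k}$ tessellations, and suggested studying typical lines in order to estimate the partition function.

A neighbouring question is the number of rectangulations whose segments pass through $n$ given points. \citet{ABP} bounded it by $O(20^n/n^4)$, using the deletion method of \citet{SS}, and \citet{AP} lowered the base to $16+5/6$. We shall carry this method over to T-tessellations.

\medskip

We reduce the gap in \eqref{kahn} to a factor $e^{O(k/\ln k)}$, and show that a correction of this order is really present. We disprove the prediction for typical lines and find the true order. We also obtain the growth of the partition function.

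Section~\ref{res} states the results and derives the consequence for the CRTT. Section~\ref{not} gives notations and basic lemmas. Section~\ref{enc} describes two encodings and proves the worst-case upper bound. Section~\ref{rand} applies the encodings to random lines. The matching lower bounds are in Section~\ref{opt}, with the questions that remain. Four technical lemmas are proved in Appendix~\ref{app}.

\section{Main results, strategy and motivation}\label{res}

\subsection{Main theorems}

Fix a compact convex set $W\subset\mathbb{R}^2$ with non-empty interior. All our lines meet the interior of $W$. A \emph{pretessellation} on a finite set of lines $L$ is a choice of one non-degenerate closed segment $s(l)\subset l\cap W$ for each $l\in L$, with pairwise disjoint relative interiors. It is a \emph{T-tessellation} if each endpoint lies on $\partial W$ or in the relative interior of another segment, and no two segments have a common endpoint. Let $\T(L)$ be the set of T-tessellations on $L$, and $\N(k)=\max_{\#L=k}\#\T(L)$.

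\begin{thm}\label{worst}
There are absolute constants $c,C>0$ such that, for all large $k$,
\[
e^{ck/\ln k}\left(\frac{k}{\ln k}\right)^{k-k/\ln k}\le\N(k)\le e^{Ck/\ln k}\left(\frac{k}{\ln k}\right)^{k-k/\ln k}.
\]
In particular $\N(k)^{1/k}\sim k/(e\ln k)$.
\end{thm}

Let $L_k$ consist of $k$ independent lines, whose law $\nu$ is the motion-invariant measure on the lines meeting $W$, normalised to mass one.

\begin{thm}\label{typical}
There are $c,C>0$, depending only on $W$, such that with probability tending to one
\[
c^k\left(\frac{k^2}{\ln k}\right)^{k/3}\le\#\T(L_k)\le C^k\left(\frac{k^2}{\ln k}\right)^{k/3}.
\]
\end{thm}

The mean is much larger than the typical value. Write $\kappa=\diam(W)/\per(W)$ for the ratio of diameter to perimeter.

\begin{thm}\label{mean}
As $k\to\infty$,
\[
\bigl(\E\,\#\T(L_k)\bigr)^{1/k}\sim\kappa\,\frac{k}{e\ln k}.
\]
\end{thm}

The three proofs follow one picture. A few segments, of order $k/\ln k$, form a frame, and each other line chooses one of the pieces into which the frame cuts it. The number of tessellations is then governed by how often a frame can cut a line.

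The upper bounds rest on two facts. First, once a point is known on each of $n$ segments, at most $20^n$ tessellations remain. Second, the crossing point of two lines whose segments touch provides such a point for both, so that touching pairs are cheap to describe. Kahn already makes a saving of this kind, when he locates a segment through its first child. We avoid the factor $C^k$ by applying the first fact to the frame alone, and then showing that there are few useful frames.

\subsection{Motivation: the CRTT at high intensity}

Let the number of lines be Poisson with mean $\tau$. The partition function of the CRTT is $Z(\tau)=e^{-\tau}\sum_k u_k$, where
\[
u_k=\frac{\tau^k}{k!}\,\E\,\#\T(L_k),
\]
and its number of segments $K_\tau$ takes the value $k$ with probability proportional to $u_k$.

\begin{cor}\label{crtt}
As $\tau\to\infty$, we have $\ln\ln Z(\tau)\sim\kappa\tau$, and $\tau^{-1}\ln K_\tau\to\kappa$ in probability.
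\end{cor}

\begin{proof}
By Theorem~\ref{mean} and Stirling's formula, $u_k=(\kappa_k\tau/\ln k)^k$ for $k\ge2$, where $\kappa_k\to\kappa$ does not depend on $\tau$. In particular $\sum_{k\le x}u_k\le e^{O(x\ln\tau)}$ for $x\ge1$ and large $\tau$.

Put $x_\delta=e^{(1+\delta)\kappa\tau}$ and fix a small $\epsilon>0$. For large $\tau$, we have $u_k\ge(1+\epsilon/2)^k$ at $k=\lfloor x_{-\epsilon}\rfloor$, and $u_k\le(1+\epsilon/2)^{-k}$ for all $k\ge x_\epsilon$. Therefore $\ln\sum_k u_k$ lies between $\epsilon x_{-\epsilon}/3$ and $O(x_\epsilon\ln\tau)$. Moreover the terms with $k\le x_{-2\epsilon}$ or $k\ge x_\epsilon$ make up a vanishing fraction of the sum. Both claims follow.
\end{proof}

If the Poisson lines have intensity $\lambda\,dp\,d\alpha$ in the usual polar coordinates, then $\tau=\lambda\per(W)$ and $\kappa\tau=\lambda\diam(W)$. So when $W$ is dilated at fixed intensity, the CRTT has $e^{(\lambda+o(1))\diam(W)}$ segments. Its number of segments per unit area diverges.

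\section{Notations and generalities on T-tessellations}\label{not}

From now on $k$ is large, and $c,C$ are positive constants whose values may change. They are absolute in statements about deterministic lines, and may depend on $W$ otherwise.

A \emph{crossroad} is a point of $W$ common to two lines of $L$. We call $L$ \emph{generic} if no crossroad is on $\partial W$ or on three lines. Random lines are almost surely generic. By \citet[Lemma~3.1]{Kahn}, for every $L$ there is a generic $L'$ of the same size with $\#\T(L')\ge\#\T(L)$. We therefore assume that $L$ is generic. The requirement that segments have no common endpoint then follows from the other ones.

For a pretessellation $P$, we write $L(P)$ for its set of lines, $|P|$ for its number of segments and $\len(P)$ for their total length. In a T-tessellation, $s$ \emph{blocks} $s'$ if an endpoint of $s'$ lies on $s$. Two segments \emph{touch} if one blocks the other. The \emph{ends} of a segment are its two endpoints, told apart by a fixed orientation of its line.

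Suppose $L(P)\subset L$. For $l\in L\setminus L(P)$, let $X(l,P)$ be the number of segments of $P$ that $l$ meets. They cut the chord $l\cap W$ into $X(l,P)+1$ \emph{pieces}. We set
\[
\Pi(P)=\prod_{l\in L\setminus L(P)}\bigl(X(l,P)+1\bigr).
\]

Any pretessellation has an \emph{extension} to a T-tessellation on the same lines. Take the ends in a fixed order, and prolong each until it first lies on $\partial W$ or in the relative interior of another segment. Ends already in such a position do not move. No crossing is created, and since segments only grow, an end that has been treated remains correctly placed.

\begin{lem}\label{insert}
A T-tessellation $S$ on a subset of $L$ can be completed, without changing its segments, into at least $\Pi(S)$ elements of $\T(L)$. Hence $\#\T(L)\ge\Pi(P)$ for every pretessellation $P$ on a subset of $L$.
\end{lem}

\begin{proof}
Insert the other lines in a fixed order, each time adding one of the pieces cut by the current tessellation. By genericity the result is a T-tessellation. There are at least $X(l,S)+1$ choices for $l$, and different choices give different results. For the second claim, take for $S$ the extension of $P$.
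\end{proof}

An \emph{anchor} for $l$ is a point required to lie on $s(l)$. The next lemma adapts the bound of \citet{ABP}.

\begin{lem}\label{anchor}
Given an anchor on each of $n$ generic lines, at most $20^n$ T-tessellations on these lines respect all the anchors.
\end{lem}

The proof is in Appendix~\ref{panchor}.

\section{Encodings and the worst case}\label{enc}

Throughout this section $\#L=k$.

\subsection{Preliminary encoding}

A \emph{matching} $\M$ is a set of disjoint pairs of lines of $L$. There are at most $k^{2\mu}/\mu!$ matchings with $\mu$ pairs. Let $\T_\M$ be the set of T-tessellations on the $2\mu$ lines of $\M$ in which the two segments of each pair have a common point. That point is the crossroad of the pair, so $\#\T_\M\le20^{2\mu}$ by Lemma~\ref{anchor}.

\begin{prop}\label{prelim}
$\displaystyle \#\T(L)\le20^k\sum_{\M}\sum_{S\in\T_\M}\Pi(S)$.
\end{prop}

\begin{proof}
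Given $T\in\T(L)$, choose a maximal family of disjoint pairs of touching segments, and let $\M$ be the corresponding matching. Delete the unmatched segments and let $S\in\T_\M$ be the extension of what remains. The matched lines are anchored at their crossroads.

Let $l$ be unmatched. If $s(l)$ touches a segment, that segment is matched, by maximality. Then $s(l)$ contains one of the $X(l,S)$ points where $l$ meets $S$. Otherwise $s(l)$ is the whole chord and contains its midpoint. So given $\M$ and $S$, all the anchors are specified by one of $\Pi(S)$ choices, and Lemma~\ref{anchor} concludes.
\end{proof}

This will be enough for Theorem~\ref{typical}. For the two other theorems we must remove the factor $20^k$.

\subsection{Main encoding}

Put $\theta=(\ln k)^{-2}$, and suppose we have a rule declaring each segment \emph{long} or \emph{short}. A \emph{frame} is a T-tessellation $F$ on a subset of $L$, together with a partition of its segments into four groups:
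\begin{enumerate}
\item all its long segments, $h$ in number;
\item $b$ short segments, each of which blocks a long one;
\item $2\mu$ short segments, arranged in $\mu$ touching pairs;
\item $b'$ short segments, each of which blocks a segment of group 3.
\end{enumerate}
An end lies on at most one other segment, so $b\le2h$ and $b'\le4\mu$.

\begin{prop}\label{frames}
$\displaystyle\#\T(L)\le\sum_{F}\Pi(F)$, where the sum is over all frames.
\end{prop}

\begin{proof}
Let $T\in\T(L)$. Group 1 consists of its long segments. For group 3, take a maximal family of disjoint touching pairs of short segments. Group 2 consists of the remaining segments that block a long one, and group 4 of those still remaining that block a segment of group 3. Let $F$ be the union of the groups.

A segment $s$ outside $F$ blocks no segment. Indeed, a segment blocked by $s$ could be neither long nor in group 3, and it would then form a new touching pair of short segments with $s$. Hence all the ends in $T$ lie on $F$ or on $\partial W$. So $F$ is a T-tessellation, and each other segment of $T$ is one of the pieces cut by $F$ on its line.
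\end{proof}

A \emph{head} of a frame is the set of lines of groups 1 and 2, with a point marked on each of their segments. The next lemma says that only the heads need to be counted.

\begin{lem}\label{heads}
Let $\mathcal F$ be a set of frames with given $h$ and $b$. Suppose that each of them has a head in a list of size $Q$. Then for every $A\ge\theta k$,
\[
\sum_{F\in\mathcal F}e^{2|F|}A^{k-|F|}\le e^{O(\ln^{12}k)}\,C^h\,Q\,A^{k-h-b}.
\]
\end{lem}

\begin{proof}
Fix $\mu$ and $b'$, and choose the head. Choose the pairs of lines of group 3, in at most $k^{2\mu}/\mu!$ ways. Each segment of group 4 contains an end of a segment of group 3. Choose one such end for each, in at most $2^{4\mu}$ ways in all, and name the blocking line at each chosen end, in at most $k^{b'}$ ways. The corresponding crossroads anchor groups 3 and 4, so at most $20^{|F|}$ frames remain. The sum is thus at most
\[
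Q\,(20e^2)^{h+b}A^{k-h-b}\sum_{\mu\ge0}\sum_{b'=0}^{4\mu}\frac{16^\mu}{\mu!}\left(\frac{20e^2k}{A}\right)^{2\mu+b'}.
\]
As $k/A\le1/\theta$, the double sum is at most $\exp(C\theta^{-6})$. Finally $b\le 2h$.
\end{proof}

\subsection{The upper bound in Theorem~\ref{worst}}

Let $x(s)$ be the number of crossroads in the relative interior of a segment $s$, and $m(s)=k-x(s)$. Thus $m(s)$ is the size of the set $\Miss(s)$ of lines of $L$ that do not cross this relative interior, the line of $s$ included.

Choosing freely the lines of a frame of size $k/\ln k$ would cost $e^{\Theta(k\ln\ln k/\ln k)}$, which is too much. But the segments of a useful frame miss few lines, while two segments that do not cross cannot each be crossed by the line of the other. This leaves little choice.

\begin{lem}\label{finger}
The number of $h$-subsets of $L$ that support a pretessellation with $\sum_s m(s)\le M$ is at most $e^{O(\ln^2k)}(8eM)^h/h!^2$.
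\end{lem}

We also need an elementary optimisation.

\begin{lem}\label{calculus}
For any fixed $C\ge1$, $\ \sup_{A>0}C^AA^{k-A}\le e^{O(k/\ln k)}(k/\ln k)^{k-k/\ln k}$.
\end{lem}

These are proved in Appendices~\ref{pfinger} and~\ref{pcalculus}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{worst}]
Declare $s$ long if $x(s)\ge\theta k$. For a frame, let $M\le kh$ be the sum of $m(s)$ over its long segments. There are polynomially many triples $(h,b,M)$. By Proposition~\ref{frames}, it suffices to bound the sum $\Sigma$ of $\Pi(F)$ over the frames with a given triple. Put
\[
A=h+\theta k+1,\qquad u=M/A\le k.
\]

\emph{The weight of a frame.} Let $j=|F|$. A line outside $L(F)$ can meet a segment of $F$ only in its relative interior, so
\[
\sum_{l\notin L(F)}\bigl(X(l,F)+1\bigr)\le\sum_{s\in F}x(s)+k\le kh-M+\theta k^2+k=A(k-u).
\]
For $j<k$, the inequality of arithmetic and geometric means gives
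\begin{equation}\label{weight}
\Pi(F)\le\left(\frac{k}{k-j}\right)^{k-j}A^{k-j}\left(1-\frac uk\right)^{k-j}\le e^{2j}A^{k-j}e^{-u}.
\end{equation}
The last bound also holds for $j=k$, where $\Pi(F)=1$.

\emph{The number of heads.} The lines of group 1 are counted by Lemma~\ref{finger}. Number the crossroads along each of them; there are at most $k-1$. If $x(s)\ge k/2$, then $s$ contains the crossroad numbered $\lceil k/2\rceil$, which we take as its anchor. Any other long segment contains a crossroad whose number is a multiple of $\lceil\theta k\rceil$, which leaves at most $1/\theta$ choices. These other segments have $m(s)>k/2$, so there are at most $2M/k$ of them. Anchoring group 1 thus costs at most $2^h\theta^{-2M/k}$.

For each segment of group 2, choose an end of a long segment $s$ that it contains. There are at most $4^h$ possible sets of ends. A chosen end is a crossroad. We describe it by its rank on the line of $s$, counted from $\partial W$ on the side of that end. This gives both the blocking line and an anchor for it. The ranks used on $s$ add up to at most $m(s)$. The $b$ ranks are therefore positive integers with sum at most $M$, and there are $\binom Mb\le M^b/b!$ such sequences. Altogether we may take
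\[
Q\le e^{O(\ln^2k)}\,C^h\,\frac{M^h}{h!^2}\,\theta^{-2M/k}\,\frac{M^b}{b!}.
\]

\emph{Conclusion.} By \eqref{weight} and Lemma~\ref{heads},
\[
\Sigma\le e^{O(\ln^{12}k)}\,C^h\,\frac{A^h}{h!}\,\frac{u^h}{h!}\,\frac{u^b}{b!}\,\theta^{-2M/k}e^{-u}A^{k-h}.
\]
We have $A^h/h!\le e^A$, and $u^i/i!\le3^ie^{u/3}$ for every $i$. Since $b\le 2h\le 2A$,
\begin{equation}\label{sigma}
\Sigma\le e^{O(\ln^{12}k)}\,C^AA^{k-h}\exp\left(\frac{4M\ln\ln k}{k}-\frac{M}{3A}\right).
\end{equation}

If $A\le k/(12\ln\ln k)$, the last factor is at most one. Moreover $A^{k-h}=A^{k-A}A^{\theta k+1}$ and $A^{\theta k+1}=e^{O(k/\ln k)}$, so Lemma~\ref{calculus} gives the required bound.

Otherwise $h\ge k/(13\ln\ln k)$. The last factor in \eqref{sigma} is at most $(\ln k)^{4h}$ and $A\le2k$, so $\Sigma\le C^kk^{k-h/2}$. Since $h\ln k$ is much larger than $k\ln\ln k$, this is less than $(k/(e\ln k))^k$, which is below the required bound.
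\end{proof}

\section{Upper bounds for random lines}\label{rand}

For random lines we rescale so that $\per(W)=2$. Then $D=\diam(W)=2\kappa\le1$, and we may assume $W\subset[0,1]^2$. By Crofton's formula \citep{SW}, the lines meeting a convex set have $dp\,d\alpha$-measure equal to its perimeter. Hence $\nu=\frac12dp\,d\alpha$, and a random line meets a segment of $W$ with probability equal to its length. So if $P$ depends only on its own lines, averaging over the other lines gives
\begin{equation}\label{crofton}
\E\bigl[\Pi(P)\mid L(P)\bigr]=\bigl(\len(P)+1\bigr)^{k-|P|}.
\end{equation}

Let $N_n(\ell)$ be the number of $n$-subsets of $L_k$ that support a pretessellation whose segments all have length at least $\ell$.

\begin{lem}\label{chords}
For $0<\ell\le1$ and $n\ge0$, $\ \E N_n(\ell)\le(Ck\ell^{-3})^n/n!^2$.
\end{lem}

The proof is in Appendix~\ref{pchords}.

\subsection{The typical case}

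\begin{lem}\label{length}
With probability tending to one, every pretessellation $P$ on a subset of $L_k$ satisfies $\len(P)\le C(k|P|)^{1/3}$.
\end{lem}

\begin{proof}
Let $n_i=\lceil C_1\sqrt k\,2^{3i/2}\rceil$ for $i\ge0$. If $C_1$ is large enough, Lemma~\ref{chords} and $n!\ge(n/e)^n$ give $\E N_{n_i}(2^{-i})\le2^{-n_i}$. The sum over $i$ tends to zero. So with probability tending to one, for every $\ell\in(0,1]$, every $P$ has at most $C\sqrt k\,\ell^{-3/2}$ segments of length at least $\ell$. Then
\[
\len(P)\le\int_0^\infty\min\bigl(|P|,\,C\sqrt k\,\ell^{-3/2}\bigr)\,d\ell\le C(k|P|)^{1/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{typical}]
Let $G$ be the event of Lemma~\ref{length}. On $G$, the sum in Proposition~\ref{prelim} may be restricted to those $S$ with $\len(S)\le C(k|S|)^{1/3}$. This restriction involves only the matched lines. By \eqref{crofton},
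\begin{align*}
\E\bigl[\#\T(L_k)\mathbf 1_G\bigr]&\le20^k\sum_{0\le\mu\le k/2}\frac{k^{2\mu}}{\mu!}\,20^{2\mu}\bigl(C(k\mu)^{1/3}+1\bigr)^{k-2\mu}\\
&\le C^k\max_{1\le\mu\le k/2}k^\mu(k\mu)^{(k-2\mu)/3},
\end{align*}
where we used $k^\mu/\mu!\le e^k$. As $(k/\mu)^\mu\le e^k$, we have
\[
k^\mu(k\mu)^{(k-2\mu)/3}\le e^kk^{k/3}\bigl(\mu^kk^{-\mu}\bigr)^{1/3}\le e^k\left(\frac{k^2}{\ln k}\right)^{k/3},
\]
because $\mu^kk^{-\mu}$ is largest at $\mu=k/\ln k$. Markov's inequality ends the proof.
\end{proof}

\subsection{The mean}

\begin{proof}[Proof of the upper bound in Theorem~\ref{mean}]
This time a segment is long if its length is at least $\theta$. Being a frame then depends only on the lines of the frame. By Proposition~\ref{frames} and \eqref{crofton},
\[
\E\,\#\T(L_k)\le\E\sum_F\bigl(\len(F)+1\bigr)^{k-|F|}.
\]
Fix $h$ and $b$. Then $\len(F)+1\le A$, where $A=Dh+\theta k+1$.

There are at most $N_h(\theta)$ choices for the lines of group 1. A long segment contains a point whose distance to the first end of its chord is a positive multiple of $\theta$, so its anchor costs at most $1/\theta$. Group 2 is described by a set of ends of long segments and the name of the blocking line at each. So we may take $Q\le N_h(\theta)\theta^{-h}4^hk^b$. By Lemmas~\ref{heads} and~\ref{chords}, the contribution of $(h,b)$ is at most
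\[
e^{O(\ln^{12}k)}\,\frac{(Ck\theta^{-4})^h}{h!^2}\,k^bA^{k-h-b}\le e^{o(k)}\,\frac{(C\theta^{-7})^h}{h!^2}\,A^k,
\]
since $k/A\le1/\theta$ and $b\le2h$.

Now $1/h!\le e^{\theta k}(\theta k)^{-h}$. The contribution is thus at most $e^{o(k)}e^{-\beta h}A^k$, where $\beta=\ln(k^2\theta^9/C)\sim2\ln k$. Substituting $h=(A-\theta k-1)/D$ and using $\beta\theta k=o(k)$, we get the bound
\[
e^{o(k)}\sup_{A>0}e^{-\beta A/D}A^k=e^{o(k)}\left(\frac{Dk}{e\beta}\right)^k=e^{o(k)}\left(\frac{\kappa k}{e\ln k}\right)^k.
\]
There are only $O(k^2)$ pairs $(h,b)$.
\end{proof}

\section{Optimality and perspectives}\label{opt}

\subsection{The lower bound in Theorem~\ref{worst}}

We modify Kahn's grid. Let $a=\lfloor k/\ln k\rfloor$, and take an axis-parallel square in the interior of $W$. Draw $k-a$ vertical lines through its left half and $\lceil a/2\rceil$ horizontal lines through the square. Give $\lfloor a/2\rfloor$ of the horizontal lines a companion of very small slope, which crosses it in the right half of the square. If the slope is small enough, the $a$ flat lines have no other crossing in $W$, each vertical line meets all of them in the square, and the set is generic.

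In each pair, keep one whole chord, and keep the other chord only to the left of the crossing. Keep the whole chord of the unpaired flat line, if there is one. This gives $2^{\lfloor a/2\rfloor}$ T-tessellations $S$ on the flat lines, each with $\Pi(S)=(a+1)^{k-a}$. By Lemma~\ref{insert},
\[
\N(k)\ge2^{\lfloor a/2\rfloor}(a+1)^{k-a}\ge2^{\lfloor a/2\rfloor}\left(\frac k{\ln k}\right)^{k-k/\ln k}.\tag*{\qed}
\]

\subsection{The lower bound in Theorem~\ref{mean}}

Fix $\epsilon>0$ and a thin rectangle $R\subset W$ whose long sides have length at least $(1-\epsilon)D$. Parametrise the lines that meet both short sides by their two crossing points. In these coordinates $\nu$ has a density bounded below. So with probability at least $c_\epsilon^a/a!$, the first $a$ lines meet both short sides, in the same order on both. Their intersections with $R$ then form a pretessellation of length at least $(1-\epsilon)Da$. By Lemma~\ref{insert} and \eqref{crofton},
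\[
\E\,\#\T(L_k)\ge\frac{c_\epsilon^a}{a!}\bigl((1-\epsilon)Da\bigr)^{k-a}\ge c_\epsilon^a\,a^{-2a}\bigl((1-\epsilon)Da\bigr)^k.
\]
Take $a=\lfloor k/(2\ln k)\rfloor$, so that $a^{2a}\le e^k$. The $k$-th root of the right-hand side is at least $(1-\epsilon-o(1))\kappa k/(e\ln k)$. \qed

\subsection{The lower bound in Theorem~\ref{typical}}

Kahn's prediction assumes a total length of order $\sqrt k$. We build a much longer pretessellation from the nearly horizontal lines alone, by giving each vertical strip its own narrow range of slopes. Put
\[
\eta=\frac1{\ln k},\qquad n=\bigl\lceil(k\eta^2)^{1/3}\bigr\rceil,\qquad w=\frac\eta{n^2},\qquad\text{so that}\quad\frac1w\ge\left(\frac{k^2}{\ln k}\right)^{1/3}.
\]

\emph{The pretessellation.} For $0\le i<n$, strip $i$ is $\{i/n\le x\le(i+1)/n\}$. In it we use the slope $\sigma_i=i\eta/n$ and the sheared height $y_i=y-\sigma_i(x-i/n)$. For $j\in\mathbb Z$, let $R_{ij}$ be the parallelogram of strip $i$ where $2jw\le y_i<(2j+2)w$. Its diameter is at most $2/n$.

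Let $\mathcal E_{ij}$ be the set of lines with slope in $[\sigma_i,\sigma_i+\eta/n)$ and with ordinate at $x=i/n$ in $[2jw,(2j+1)w)$. These sets are pairwise disjoint. Across strip $i$, the height $y_i$ of a line of $\mathcal E_{ij}$ increases by less than $w$, so the line stays in $R_{ij}$. In terms of slope $\sigma$ and ordinate $y$, we have $dp\,d\alpha=(1+\sigma^2)^{-3/2}d\sigma\,dy$. Hence if $R_{ij}\subset W$,
\begin{equation}\label{mass}
\nu(\mathcal E_{ij})\ge\frac{w\eta}{6n}\ge\frac1{7k}.
\end{equation}
Call $R_{ij}\subset W$ \emph{occupied} if $\mathcal E_{ij}$ contains a line of $L_k$. For each occupied parallelogram, choose one such line and keep its part in strip $i$. These segments lie on distinct lines and form a pretessellation $P$.

\emph{Transverse lines.} Fix a disc of centre $o$ and radius $r<1$ in $W$. For a line $l$, let $t(l)$ be the largest $t\in[0,1]$ such that $l$ meets $o+(1-t)(W-o)$, and let $z$ be a point where it does so. By Crofton's formula $t(l)$ is uniform on $[0,1]$. By convexity $W$ contains the disc of centre $z$ and radius $rt(l)$.

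Let $\phi(l)$ be the angle of $l$ with the horizontal; it has a bounded density. So $g(l)=t(l)\,|\sin\phi(l)|\le1$ satisfies $\E\ln(1/g)<\infty$. Call $l$ \emph{transverse} if $t(l)\ge\eta$ and $|\sin\phi(l)|\ge2\eta$. This fails with probability $O(\eta)$. A transverse line belongs to no $\mathcal E_{ij}$, and $g(l)\ge2\eta^2$.

Let $l$ be transverse, and let $\gamma\subset l$ be the segment of length $rt(l)$ centred at $z$. Its vertical extent is $rg(l)$. Every parallelogram that meets $\gamma$ lies in $W$, because $2/n<r\eta/2$. The slope of $l$ is at least $2\eta$ in absolute value. So in strip $i$, the variation of $y_i$ along $\gamma$ is at least half that of $y$. Consequently the number $J$ of parallelograms that $\gamma$ traverses from bottom to top satisfies
\[
J\ge\frac{rg(l)}{4w}-2n\ge\frac{rg(l)}{8w},
\]
where we used $g(l)/w\ge2\eta n^2$ and $\eta n\to\infty$. In each of them that is occupied, $l$ meets a segment of $P$.

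\emph{Counting.} Condition on one line $l$ of $L_k$, assumed transverse. By \eqref{mass}, each of its $J$ parallelograms is occupied by the other $k-1$ lines with probability at least $1/8$. These events are pairwise negatively correlated, since the $\mathcal E_{ij}$ are disjoint and $1-p-q\le(1-p)(1-q)$. The number of occupied ones therefore has mean at least $J/8$, and variance at most its mean. By Chebyshev's inequality,
\begin{equation}\label{cross}
X(l,P)\ge\frac J{16}\ge\frac{rg(l)}{128\,w}
\end{equation}
except with probability at most $32/J\le k^{-1/2}$.

So with probability tending to one, all but $C\eta k$ lines of $L_k$ are transverse and satisfy \eqref{cross}. By the law of large numbers we may also assume that $\sum_{l\in L_k}\ln(1/g(l))\le Ck$. Lemma~\ref{insert} then gives
\[
\ln\#\T(L_k)\ge(k-C\eta k)\ln\frac1w-Ck\ge\frac k3\ln\frac{k^2}{\ln k}-Ck.\tag*{\qed}
\]

\subsection{Perspectives}

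Two constants remain undetermined. The first is the coefficient of $k/\ln k$ in $\ln\N(k)$. Our construction shows that it is sensitive to the ways in which the long segments can end on one another. The second is the limit, if there is one, of $(\#\T(L_k))^{1/k}(k^2/\ln k)^{-1/3}$. Finding it would presumably require a sharp form of Lemma~\ref{length}, which is a two-dimensional relative of the longest increasing subsequence problem.

Corollary~\ref{crtt} also bears on modelling. To keep a bounded density of segments in large windows, the CRTT has to be modified. The model of \citet{ACS}, which penalises total length, is one such modification. It would be interesting to know which other energies have the same effect.

\begin{thebibliography}{99}

\bibitem[Ackerman et~al.(2006)]{ABP}
E.~Ackerman, G.~Barequet and R.~Y. Pinter. On the number of rectangulations of a planar point set. \emph{J. Combin. Theory Ser. A}, 113:1072--1091, 2006.

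\bibitem[Arak et~al.(1993)]{ACS}
T.~Arak, P.~Clifford and D.~Surgailis. Point-based polygonal models for random graphs. \emph{Adv. Appl. Probab.}, 25:348--372, 1993.

\bibitem[Ashbach and Pichini(2024)]{AP}
H.~Ashbach and K.~Pichini. An upper bound for the number of rectangulations of a planar point set. \emph{Electron. J. Combin.}, 31(1):P1.24, 2024.

\bibitem[Hammersley(1972)]{Ham}
J.~M. Hammersley. A few seedlings of research. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~1, pages 345--394, 1972.

\bibitem[Kahn(2015)]{Kahn}
J.~Kahn. How many T-tessellations on $k$ lines? Existence of associated Gibbs measures on bounded convex domains. \emph{Random Structures Algorithms}, 47:561--587, 2015. arXiv:1012.2182.

\bibitem[Ki\^eu et~al.(2013)]{KK}
K.~Ki\^eu, K.~Adamczyk-Chauvat, H.~Monod and R.~S. Stoica. A completely random T-tessellation model and Gibbsian extensions. \emph{Spatial Statistics}, 6:118--138, 2013.

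\bibitem[Kleitman and Winston(1982)]{KW}
D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem[Nagel and Weiss(2005)]{NW}
W.~Nagel and V.~Weiss. Crack STIT tessellations: characterization of stationary random tessellations stable with respect to iteration. \emph{Adv. Appl. Probab.}, 37:859--883, 2005.

\bibitem[Redenbach and Jung(2025)]{RJ}
C.~Redenbach and C.~Jung. Random tessellations -- an overview of models. arXiv:2501.05166, 2025.

\bibitem[Santos and Seidel(2003)]{SS}
F.~Santos and R.~Seidel. A better upper bound on the number of triangulations of a planar point set. \emph{J. Combin. Theory Ser. A}, 102:186--193, 2003.

\bibitem[Schneider and Weil(2008)]{SW}
R.~Schneider and W.~Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.

\end{thebibliography}

\appendix
\section{Technical proofs}\label{app}

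\subsection{Proof of Lemma~\ref{anchor}}\label{panchor}

The argument is that of \citet{SS} and \citet{ABP}. The weights $3,2,1$ below also appear in \citet{AP}.

Call a point \emph{ordinary} if it is interior to $W$ and is not a crossroad. Endpoints of segments are never ordinary. So a segment that contains its anchor also contains one of at most two fixed ordinary points, taken very close to the anchor on either side. It therefore suffices to prove the bound $10^n$ for ordinary anchors. We use induction on $n$, the case $n=0$ being trivial.

Let $T$ respect the anchors, and let $d_T(l)$ be the number of segments blocked by $s(l)$. There are $2n$ ends, so $\sum_ld_T(l)\le2n$, and
\begin{equation}\label{degree}
\sum_l\max\bigl(3-d_T(l),0\bigr)\ge n.
\end{equation}

Fix $l$, and suppose $d_T(l)=d$. Delete $s(l)$ and let $T'$ be the extension of what remains. It respects the other anchors, so there are at most $10^{n-1}$ possible $T'$. Only the $d$ ends that lay on $s(l)$ have moved. By genericity each of them has moved strictly, so that its segment now crosses $s(l)$. No other segment of $T'$ meets the relative interior of $s(l)$, and the ends of $s(l)$ lie on $T'$ or on $\partial W$.

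Thus $s(l)$ is a union of $d+1$ consecutive pieces cut by $T'$, one of which contains the anchor of $l$. This leaves at most $d+1$ possibilities. From $T'$ and $s(l)$ we recover $T$: cut each segment that crosses $s(l)$, and keep the side containing its anchor.

So there are at most $n(d+1)10^{n-1}$ pairs $(T,l)$ with $d_T(l)=d$. Summing \eqref{degree} over $T$, the number of tessellations is at most $(3\cdot1+2\cdot2+1\cdot3)\,10^{n-1}=10^n$. \qed

\subsection{Proof of Lemma~\ref{finger}}\label{pfinger}

We reveal the lines in rounds, in the manner of \citet{KW}. For two distinct segments $s,s'$ of a pretessellation, either the line of $s'$ is in $\Miss(s)$ or the line of $s$ is in $\Miss(s')$. Otherwise the crossroad of their lines would lie in both relative interiors.

Suppose that $r\ge1$ lines are still unrevealed. Among their segments, take the $q=\lceil r/2\rceil$ with the smallest $m(s)$. Each has $m(s)\le2M/r$. Among these $q$ segments, at least $q+\binom q2$ ordered pairs $(s,s')$ have the line of $s'$ in $\Miss(s)$, counting those with $s=s'$. So one set $\Miss(s)$, of size at most $2M/r$, contains at least $(q+1)/2\ge r/4$ unrevealed lines.

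We record this set. It is determined by a line and an interval of crossroads on it, so there are at most $k^3$ choices. We then reveal $d=\lceil r/4\rceil$ of the unrevealed lines in it, in at most
\[
\frac{(2M/r)^d}{d!}\le\left(\frac{8eM}{r^2}\right)^d
\]
ways, and continue with $r-d$ in place of $r$.

The successive values $(r_i,d_i)$ depend only on $h$, and there are $O(\ln k)$ rounds. Finally $\sum_id_i=h$, and $\prod_ir_i^{d_i}\ge h!$ because $r^d\ge r(r-1)\cdots(r-d+1)$. The total number of choices is thus at most $k^{O(\ln k)}(8eM)^h/h!^2$. \qed

\subsection{Proof of Lemma~\ref{calculus}}\label{pcalculus}

Let $f(A)=A\ln C+(k-A)\ln A$, $a=k/\ln k$ and $v=\ln C+\ln\ln k$. Then
\[
\frac{f(ta)-f(a)}{a}=(t-1)v-(t-1-\ln t)\ln k-t\ln t.
\]
For $t\le1$ this is at most $1$. For $t>1$ we use $t-1-\ln t\ge(t-1)^2/(2t)$. If $t\ge2$, the expression is at most $(t-1)(v-\frac14\ln k)\le0$. If $1<t<2$, it is at most $(t-1)v-\frac14(t-1)^2\ln k\le v^2/\ln k\le1$. Hence $\sup f\le f(a)+a=(k-a)\ln a+O(a)$. \qed

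\subsection{Proof of Lemma~\ref{chords}}\label{pchords}

This is a version of the first-moment bound for increasing subsequences \citep{Ham}.

First take $n$ chords of a disc, with independent uniform endpoints. The pairing of their $2n$ endpoints is uniform, and non-crossing pairings are counted by the Catalan numbers. So the chords are pairwise disjoint with probability
\[
\frac{(2n)!}{n!\,(n+1)!}\cdot\frac{2^nn!}{(2n)!}=\frac{2^n}{(n+1)!}.
\]
For a chord with the motion-invariant law, the half-angle $\psi\in[0,\pi]$ subtended at the centre has density $\frac12\sin\psi$ instead of $1/\pi$. This law thus has density at most $\pi/2$ with respect to the previous one. The lines meeting a disc of radius $\ell/4$ have $\frac12dp\,d\alpha$-measure $\pi\ell/4$. So $n$ independent lines of law $\nu$ all meet a given such disc, without crossing inside it, with probability at most
\[
\left(\frac{\pi\ell}4\cdot\frac\pi2\right)^n\frac{2^n}{(n+1)!}\le\frac{(3\ell)^n}{n!}.
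\]

Now cover $W$ by $q\le C\ell^{-2}$ open discs of radius $\ell/4$. Assign each segment of length at least $\ell$ to a disc containing its midpoint. The relative interior of the segment then contains the whole intersection of its line with that disc. So in a pretessellation, the lines assigned to the same disc do not cross inside it. Summing over assignments, $n$ given lines of $L_k$ support a pretessellation with all lengths at least $\ell$ with probability at most
\[
\sum_{n_1+\dots+n_q=n}\binom{n}{n_1,\dots,n_q}\prod_{i=1}^q\frac{(3\ell)^{n_i}}{n_i!}
=\frac{(3\ell)^n}{n!}\sum_{n_1+\dots+n_q=n}\binom{n}{n_1,\dots,n_q}^2\le\frac{(3\ell q^2)^n}{n!}.
\]
Multiplying by $\binom kn\le k^n/n!$ gives the lemma. \qed

\end{document}
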